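# Eigendistributions and homogeneous distributions with infinite-dimensional values on a Euclidean Jordan algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a simple Euclidean Jordan algebra of rank $r$. For every value of the spectral parameter we describe the joint eigendistributions on $V$ of the invariant differential operators, including those carried by the singular set. Each eigenspace splits canonically into $r+1$ summands, according to the signatures occurring in the support of a distribution and in that of its Fourier transform. The $j$-th summand has a filtration whose quotients are $\binom rj$ spherical principal series. We show that every homogeneous distribution with values in an admissible representation of finite length comes from Laurent coefficients of the zeta distributions in $r$ variables. The finite-dimensional case gives back Blind's dimension formula.

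*AMS classification:* 46F10, 17C, 22E46, 43A85.
*Keywords:* homogeneous distributions, Jordan algebras, Poisson transform, zeta distributions.

## I. Introduction.

Let $V$ be a simple Euclidean Jordan algebra of rank $r$, $G$ the identity component of its structure group, and $K$ the stabilizer of the unit. (Section II recalls the definitions. One may think of real symmetric matrices of order $r$, with $g\cdot x=gx\,{}^tg$.) Blind [Bl.3] proved that an irreducible finite-dimensional representation of $G$ carries a nonzero homogeneous distribution exactly when it is spherical, and that these distributions then form a space of dimension $r+1$.

Our aim is to treat infinite-dimensional representations. The coefficients of a homogeneous distribution with values in a Harish-Chandra module are $K$-finite. They are also finite under the algebra $\mathbb D$ of $G$-invariant differential operators on $V$. We therefore study the space $\mathcal A$ of all distributions on $V$ with these two properties. Sections III to V prove the following, with no restriction on the eigenvalues.

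1. There is a canonical decomposition $\mathcal A=\mathcal A^0\oplus\dots\oplus\mathcal A^r$. Here $u\in\mathcal A^j$ means that the points of $\operatorname{supp}u$ have at most $j$ negative eigenvalues, and those of $\operatorname{supp}\hat u$ at most $r-j$.
2. Every joint eigenspace of $\mathbb D$ in $\mathcal A^j$ has a filtration whose quotients are $\binom rj$ explicit spherical principal series. Thus every joint eigenspace on $V$ has the composition factors of $2^r$ principal series. The same description holds without $K$-finiteness (Theorem V.2, Corollary V.3).
3. The space $\mathcal A$ is spanned by $K$-averages of Laurent coefficients of the $2^r$ zeta distributions in $r$ variables. It is an injective $\mathbb D$-module (Theorem IV.2).

Theorem V.4 draws the consequences for homogeneous distributions. It bounds the multiplicity of any Harish-Chandra module in $\mathcal A^j$ in terms of a Jacquet module. An irreducible spherical principal series has multiplicity exactly $\binom rj$. A finite-dimensional spherical representation occurs once in each $\mathcal A^j$, which explains Blind's number $r+1$ and gives a basis of his space, canonical up to scalars.

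We bound the multiplicities of $K$-types by boundary values and attain the bound by Poisson transforms. This plan comes from work on symmetric spaces ([He.], [K. et al.], [Os.-Se.]). We also use Harish-Chandra's method of the constant term, an argument of [Ca.-Os.], and transverse symbols as in [Ri.-St.], [Kol.-Va.] and [Bl.3]. The new step is to filter by the number of negative eigenvalues alone. The pieces of this filtration are transversally convex cones, so a Laplace transform counts their singular and nonsingular solutions together.

On the symmetric cone, statement 2 corresponds to Helgason's conjecture, proved in [He.] and [K. et al.]. On the other open orbits Oshima and Sekiguchi [Os.-Se.] determined the eigenspaces for generic parameters. On the whole of $V$, the earlier classifications known to us concern scalar or finite-dimensional values ([Ri.-St.], [Bl.1], [Mu.], [Kol.-Va.], [Bl.3]). Bopp and Rubenthaler [Bo.-Ru.] and Li [Li] construct homogeneous distributions with infinite-dimensional values by zeta integrals, and prove functional equations for them. Our concern is to find all such distributions. The rank $2^r$ also appears in Hironaka's theorem [Hi.] on spherical functions of nondegenerate $p$-adic Hermitian matrices.

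## II. Background on Jordan algebras.

### A. Simple Euclidean Jordan algebras.

We follow [Fa.-Ko.]. Let $e$ be the unit, $\Omega$ the symmetric cone, $\langle x,y\rangle=\operatorname{tr}(xy)$, and $x\square y=L(xy)+[L(x),L(y)]$. Fix a Jordan frame $e_1,\dots,e_r$. The Peirce spaces $V_{il}$, $i\ne l$, have a common dimension $d$.

Put $A=\exp\sum\mathbb R L(e_i)$, and let $M$ be its centralizer in $K$. For $h\in A$ write $he_i=h_ie_i$ and $h^s=\prod h_i^{s_i}$. For $z\in V_{il}$, $i\neq l$, we have
$$(z\square e_i)e_m=\tfrac12\delta_{im}z,\qquad z\square e_i-z\square e_l\in\mathfrak k,\qquad \operatorname{Ad}(h)(z\square e_i)=(h_l/h_i)^{1/2}\,z\square e_i. \tag{1}$$
The $z\square e_i$ with $i<l$ span the Lie algebra $\mathfrak n$ of a group $N$, and $G=KAN$. This $N$ is opposite to that of [Bl.3].

The $G$-orbits in $V$ are the sets $S_{j,k}$ of elements with $j$ negative and $k$ positive eigenvalues. Let $Z_j$ be the closed cone of elements with at most $j$ negative eigenvalues. Thus $Z_{-1}=\emptyset$, $Z_0=\overline\Omega$ and $Z_r=V$.

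We regard distributions as generalized functions. We set $(gu)(x)=u(g^{-1}x)$ and $\hat u(y)=\int e^{-i\langle x,y\rangle}u(x)\,dx$.

### B. Invariant differential operators.

Let $\Delta_1,\dots,\Delta_r$ be the principal minors. Put
$$\Delta_s=\Delta_1^{s_1-s_2}\Delta_2^{s_2-s_3}\cdots\Delta_r^{s_r},\qquad \rho_i=\tfrac d4(2i-r-1).$$
Let $\mathbb D=\mathbb D(V)$ be the algebra of $G$-invariant differential operators with polynomial coefficients. Restriction identifies it with the algebra of all invariant operators on $\Omega$. The formula
$$D\Delta_{\lambda+\rho}=\gamma_D(\lambda)\Delta_{\lambda+\rho}$$
defines an isomorphism $\gamma$ of $\mathbb D$ onto the symmetric polynomials in $\lambda\in\mathbb C^r$ ([Fa.-Ko.], Chapter XIV). We write $\mathfrak m_\lambda$ for the corresponding maximal ideals. The centre $Z(\mathfrak g)$ of the enveloping algebra acts through a subalgebra over which $\mathbb D$ is finite.

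For an ideal $I\subset\mathbb D$ of finite codimension, let $E(I)$ be the $(\mathfrak g,K)$-module of $K$-finite distributions on $V$ killed by $I$. Put $\mathcal A=\bigcup_IE(I)$.

The Euler operator belongs to $\mathbb D$. Hence the dilates of a $\mathbb D$-finite distribution span a finite-dimensional space, and the distribution is tempered and of finite order. The Fourier transform induces an automorphism of $\mathbb D$ and commutes with $K$. So it maps $E(I)$ onto some $E(I')$ with $\operatorname{codim}I'=\operatorname{codim}I$. We set
$$F_j=\{u\in\mathcal A:\operatorname{supp}u\subset Z_j\},\qquad F'_j=\{u\in\mathcal A:\operatorname{supp}\hat u\subset Z_j\},\qquad F_j(I)=F_j\cap E(I).$$

**Lemma II.1.** *The union $\operatorname{supp}\pi$ of the supports of the elements of a finitely generated submodule $\pi\subset\mathcal A$ is closed and $G$-stable.*

It is the union of the supports of a $K$-stable finite-dimensional generating space, so it is closed. Let $\psi$ be a test function supported outside it, and let $v\in\pi$. The function $g\mapsto\langle gv,\psi\rangle$ is $K$-finite and $Z(\mathfrak g)$-finite, hence analytic. All its derivatives vanish at $1$, so it is zero. ∎

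### C. The principal series.

Let $\mathcal I(\lambda)$ be the module of $K$-finite functions on $G$ such that $f(gmhn)=h^{\lambda-\rho}f(g)$ for $mhn\in MAN$. Write $[E:\delta]$ for the multiplicity of a $K$-type $\delta$ in a module $E$. Then $[\mathcal I(\lambda):\delta]=\dim\delta^M$. If a distribution $u$ satisfies $(mhn)u=h^{-\lambda-\rho}u$, its *Poisson transform*
$$f\longmapsto\int_Kf(k)\,ku\,dk$$
is a $(\mathfrak g,K)$-map defined on $\mathcal I(\lambda)$. We use two classical results.

- The module $\mathcal I(\lambda)$ is irreducible outside a countable union of hyperplanes [Ko.].
- If $\operatorname{Re}\lambda_1\le\dots\le\operatorname{Re}\lambda_r$, the Poisson transform of $\Delta_{\lambda+\rho}$ is an isomorphism of $\mathcal I(\lambda)$ onto the $K$-finite functions on $\Omega$ killed by $\mathfrak m_\lambda$ [He.].

For $J\subset\{1,\dots,r\}$ we define a permutation $\lambda_J$ of $\lambda$. It lists first the $\lambda_i$ with $i\notin J$, then those with $i\in J$, each block in order of increasing real part.

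### D. The zeta distributions in several variables.

For $\varepsilon\in\{\pm1\}^r$ let $O_\varepsilon$ be the open set where $\Delta_k$ has the sign $\varepsilon_1\cdots\varepsilon_k$ for all $k$. Let $\zeta_\varepsilon(\lambda)$ be the function equal to $\prod|\Delta_k|^{s_k-s_{k+1}}$ on $O_\varepsilon$ and to $0$ elsewhere, where $s=\lambda+\rho$ and $s_{r+1}=0$.

These functions continue meromorphically to distributions for all $\lambda\in\mathbb C^r$ ([At.]; see also [Bl.2]). They satisfy
$$(mhn)\zeta_\varepsilon(\lambda)=h^{-\lambda-\rho}\zeta_\varepsilon(\lambda),\qquad D\zeta_\varepsilon(\lambda)=\gamma_D(\lambda)\zeta_\varepsilon(\lambda).$$
Indeed, these identities hold where $\zeta_\varepsilon(\lambda)$ is a sufficiently differentiable function, and they persist by continuation. Let $\mathcal P_{\varepsilon,\lambda}:\mathcal I(\lambda)\to E(\mathfrak m_\lambda)$ be the Poisson transform of $\zeta_\varepsilon(\lambda)$.

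Near any $\lambda^0$ there is a holomorphic function $q\not\equiv0$ such that all the $q\zeta_\varepsilon$ are holomorphic. By *Laurent coefficients* of $\zeta_\varepsilon$ at $\lambda^0$ we mean the Taylor coefficients of $q\zeta_\varepsilon$.

## III. The representations that can occur.

In this section $j$ and $I$ are fixed. We show that $F_j(I)/F_{j-1}(I)$ is built from submodules of principal series.

### A. Restriction to a slice.

Put $c'=e_1+\dots+e_{r-j}$, $c=e-c'$ and $H=L(c')$. Let $V^+$, $W$, $V^-$ be the eigenspaces of $H$ for the eigenvalues $1,\frac12,0$. The spaces $V^+$ and $V^-$ are Jordan algebras of ranks $r-j$ and $j$, with cones $\Omega^+$ and $\Omega^-$. We allow one of them to be zero.

Let $G_c$ be the centralizer of $H$ in $G$, and put $K_c=K\cap G_c$ and $\mathfrak u=W\square c'\subset\mathfrak n$. Then $Q=G_c\exp\mathfrak u$ is a parabolic subgroup. We have $\mathfrak g=\mathfrak k+\mathfrak g_c+\mathfrak u$ and $G_c/K_c=\Omega^+\times\Omega^-$.

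Consider the slice
$$\Sigma=\{x=b-a:\ a\in\Omega^-,\ b\in V^+\}.$$
Let $\Sigma^\circ$ be the open subset where every eigenvalue of $b$ exceeds every eigenvalue of $-a$. The set $C=\Sigma\cap Z_j$ is defined by $b\in\overline{\Omega^+}$. It lies in $\Sigma^\circ$, and $KC=Z_j\setminus Z_{j-1}$.

For $z\in W$ put $\kappa_z=z\square c'-z\square c\in\mathfrak k$. At $x=b-a$ we have
$$(z\square c')x=L(b)z,\qquad \kappa_zx=L(a+b)z.$$
The operator $L(a+b)$ is invertible on $W$ when $x\in\Sigma^\circ$. Thus $K\times\Sigma^\circ\to V$ is a submersion, and a $K$-finite distribution $u$ has a restriction $u^\flat$ to $\Sigma^\circ$.

For $u\in F_j$ this restriction is supported in $C$, and we extend it by zero to $\Sigma$. The map $u\mapsto u^\flat$ commutes with $\mathfrak g_c$ and $K_c$. Moreover $u\in F_{j-1}$ if and only if $(ku)^\flat=0$ for all $k\in K$.

On $\Sigma^\circ$ we have $(z\square c')x=\kappa_{z'}x$ with $z'=L(a+b)^{-1}L(b)z$. So if $(z_i)$ is a basis of $W$,
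$$((z\square c')u)^\flat=\sum_i\varphi_i^z\,(\kappa_{z_i}u)^\flat, \tag{2}$$
where the functions $\varphi^z_i$ are smooth on $\Sigma^\circ$ and vanish for $b=0$.

Let $\mathbb D_c=\mathbb D(V^+)\otimes\mathbb D(V^-)$, the algebra of invariant operators on $G_c/K_c$. For $\mu\in\mathbb C^r$, let $\chi_\mu$ be its character with the parameters
$$\big(\mu_i+\tfrac d4j\big)_{i\le r-j}\ \text{ on }V^+,\qquad\big(\mu_i-\tfrac d4(r-j)\big)_{i>r-j}\ \text{ on }V^-.$$
These are the parameters of the restriction of $\mu-\rho$ to the two factors, corrected by their own $\rho$'s. They identify $\mathbb D_c$ with the polynomials in $\mu$ invariant under $\mathfrak S_{r-j}\times\mathfrak S_j$. For $D\in\mathbb D$ let $D_c\in\mathbb D_c$ correspond to $\gamma_D$. Then $\mathbb D_c$ is a free $\mathbb D$-module of rank $\binom rj$.

For a distribution $w$ on $\Sigma$ put $w_t(a,b)=w(a,e^tb)$. Let $\mathcal D^\nu$ be the space of $w$ supported in $C$ such that, for every $\nu'<\nu$, the family $(e^{-\nu't}w_t)_{t\le0}$ is bounded in $\mathcal D'(\Sigma)$. An operator
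$$\varphi(a,b)\,b^\alpha\partial_b^\beta\partial_a^{\beta'},\qquad\varphi\in C^\infty(\Sigma^\circ),$$
maps $\mathcal D^\nu$ into $\mathcal D^{\nu+|\alpha|-|\beta|}$. In particular $\mathfrak g_c$ and $\mathbb D_c$ preserve $\mathcal D^\nu$. Set
$$F^\nu=\{u\in F_j(I):(ku)^\flat\in\mathcal D^\nu\text{ for all }k\in K\}.$$

**Lemma III.1.** *The $F^\nu$ are $(\mathfrak g,K)$-submodules whose union is $F_j(I)$. For $u\in F^\nu$, $X\in\mathfrak u$ and $D\in\mathbb D$,*
$$(Xu)^\flat\in\mathcal D^{\nu+1},\qquad (Du)^\flat-D_cu^\flat\in\mathcal D^{\nu+1}.$$

Since $u$ has finite order, so has $u^\flat$. Hence $u^\flat_t$ grows at most at a fixed exponential rate as $t\to-\infty$, which gives the assertion on the union. The space $F^\nu$ is $K$-stable, so (2) gives the first inclusion. As $\mathfrak g=\mathfrak k+\mathfrak g_c+\mathfrak u$, it follows that $F^\nu$ is $\mathfrak g$-stable.

For the second inclusion, use the coordinates $(z,a,b)\mapsto\exp(z\square c)(b-a)$ near $\Sigma$. The abelian group $\exp(W\square c)$ acts by translations in $z$. Therefore
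$$D=\sum_\alpha D_\alpha Y^\alpha,$$
where the $Y^\alpha$ are monomials in a basis of $W\square c$. The $D_\alpha$ are operators in $(a,b)$, with coefficients independent of $z$ and polynomial in $b$.

The element $\exp tH$ acts by $(z,a,b)\mapsto(e^{t/2}z,a,e^tb)$ and commutes with $D$. So $D_\alpha$ is homogeneous of degree $|\alpha|/2$ in $b$. For $\alpha\ne0$ it is thus zero or of degree at least $1$, and $D_\alpha(Y^\alpha u)^\flat\in\mathcal D^{\nu+1}$.

It remains to see that $D_0=D_c$. The operator $D_0$ is $G_c$-invariant, so it lies in $\mathbb D_c$. Order the frame so that the idempotents under $c$ come first. The corresponding power functions are invariant under $\exp(W\square c)$, and restrict on $\Omega^-\times\Omega^+$ to products of power functions. Applying $D$ to them gives $\chi_\mu(D_0)=\gamma_D(\mu)$. ∎

### B. Leading terms.

Let $\vartheta\in\mathbb D_c$ be the Euler operator in $b$. Call $w$ *quasi-homogeneous of degree $\sigma$* if a power of $\vartheta-\sigma$ kills it. A finite sum of nonzero such distributions, with distinct degrees and supports in $C$, lies in $\mathcal D^\nu$ exactly when all the degrees have real part at least $\nu$.

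**Lemma III.2.** *Let $P$ be a nonzero polynomial. Suppose that $w\in\mathcal D^\nu$ and $P(\vartheta)w\in\mathcal D^{\nu+1}$. Then, modulo $\mathcal D^{\nu+1}$, $w$ is a sum of quasi-homogeneous distributions supported in $C$. Their degrees are roots of $P$ with real part in $[\nu,\nu+1)$.*

We have $\frac d{dt}(e^{-\sigma t}w_t)=e^{-\sigma t}((\vartheta-\sigma)w)_t$. If $\operatorname{Re}\sigma\ge\nu+1$, integration from $t=0$ shows that $(\vartheta-\sigma)w\in\mathcal D^{\nu+1}$ implies $w\in\mathcal D^{\nu+1}$. So we may remove such roots from $P$.

If $\operatorname{Re}\sigma<\nu+1$, the map $w\mapsto\int_{-\infty}^0e^{-\sigma t}w_t\,dt$ is a right inverse of $\vartheta-\sigma$ on $\mathcal D^{\nu+1}$. Hence there is $w'\in\mathcal D^{\nu+1}$ with $P(\vartheta)(w-w')=0$. Decompose $w-w'$ according to the roots of $P$. ∎

The ideal $I_c=I\,\mathbb D_c$ has codimension $\binom rj\operatorname{codim}I$. Choose $P\ne0$ with $P(\vartheta)\in I_c$, and let $\nu_1<\dots<\nu_n$ be the real parts of its roots.

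For $u\in F^\nu$, Lemma III.1 gives $P(\vartheta)u^\flat\in\mathcal D^{\nu+1}$, so Lemma III.2 applies to $u^\flat$. Let $\beta_\nu(u)$ be the sum of the terms whose degree has real part exactly $\nu$. If $\beta_\nu(ku)=0$ for all $k$, then $u\in F^{\nu'}$, where $\nu'$ is the smallest number among $\nu+1$ and the $\nu_i>\nu$. It follows that
$$F_j(I)=F^{\nu_1}\supset\dots\supset F^{\nu_n}\supset F^\infty:=\bigcap_\nu F^\nu .$$
With $\nu_{n+1}=\infty$, an element $u\in F^{\nu_i}$ lies in $F^{\nu_{i+1}}$ exactly when $\beta_{\nu_i}(ku)=0$ for all $k$.

Let $\mathcal B$ be the space of $K_c$-finite distributions on $\Sigma$ that are supported in $C$ and killed by $I_c$. It is the direct sum of the subspaces $\mathcal B_i$ on which the eigenvalues of $\vartheta$ have real part $\nu_i$. By Lemma III.1, $\beta_{\nu_i}$ is a $(\mathfrak g_c,K_c)$-map from $F^{\nu_i}$ to $\mathcal B_i$ which kills $\mathfrak uF^{\nu_i}$.

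**Lemma III.3.** *The space $\mathcal B$ embeds in the space $\mathcal C$ of $K_c$-finite functions on $G_c/K_c$ killed by $I_c$. The embedding commutes with $(\mathfrak g_c,K_c)$ and with $\mathbb D_c$.*

For $j=r$ the map $a\mapsto -a$ gives the embedding, so let $j<r$. For $y\in\Omega^+$ put
$$\mathsf k(b,y)=(\det y)^{-\dim V^+/(r-j)}\,e^{-\langle b,y^{-1}\rangle}.$$
An element $w\in\mathcal B$ is $\vartheta$-finite, hence tempered in $b$. It is supported in $b\in\overline{\Omega^+}$. So
$$\mathcal Lw(a,y)=\int w(a,b)\,\mathsf k(b,y)\,db$$
is defined, and $\mathcal L$ is injective, being a Laplace transform. It is equivariant because $\mathsf k(gb,gy)=(\operatorname{Det}g)^{-1}\mathsf k(b,y)$.

We check that $\mathcal L$ commutes with $D\in\mathbb D(V^+)$. For fixed $y$, we have $D_y\mathsf k-{}^tD_b\mathsf k=R(b)\,\mathsf k$ with $R$ a polynomial. The polynomials on $V^+$ form a multiplicity-free module. Both $D$ and the transform $p\mapsto\int_{\Omega^+}p(b)\mathsf k(b,\cdot)\,db$ act by scalars on its irreducible components ([Fa.-Ko.], Chapter XI), so they commute on polynomials. Take $p=\overline R\det^\ell$, with $\ell$ so large that integration by parts gives no boundary terms. We get $\int_{\Omega^+}|R|^2\det^\ell\,\mathsf k\,db=0$, so $R=0$.

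Thus $I_c$ kills $\mathcal Lw$, which is therefore analytic by elliptic regularity. ∎

Write $\mathcal C=\bigoplus\mathcal C_i$ in the same way as $\mathcal B$. Frobenius reciprocity, applied to $\mathcal L\beta_{\nu_i}$, gives injective $(\mathfrak g,K)$-maps
$$F^{\nu_i}/F^{\nu_{i+1}}\hookrightarrow\operatorname{Ind}_Q^G\mathcal C_i \tag{3}$$
(the induction is unnormalized).

### C. Unique continuation.

**Lemma III.4.** *We have $F^\infty=F_{j-1}(I)$.*

Suppose that $u\in F^\infty$ is not in $F_{j-1}$. Let $\pi\subset F^\infty$ be the module it generates. By Lemma II.1 there is a largest $k$ such that $S=S_{j,k}$ lies in $\operatorname{supp}\pi$. We work in the open set of elements with at least $j$ negative and at least $k$ positive eigenvalues. There $S$ is closed and equals $\operatorname{supp}\pi$.

*The symbol.* The generators of $\pi$ have finite order, and $\mathfrak g$ is tangent to $S$. So the transverse orders of the elements of $\pi$ along $S$ are bounded. Let $m$ be their maximum.

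The terms of order $m$ define a nonzero equivariant map $v\mapsto\operatorname{sym}(v)$ from $\pi$ to the generalized sections of a homogeneous vector bundle $\mathcal E$ on $S$. These sections are $K$-finite and $Z(\mathfrak g)$-finite, hence analytic.

Choose $x=\sum x_ie_i\in S\cap\Sigma$ as follows. The first $r-j-k$ coordinates are zero, the next $k$ are positive and distinct, and the last $j$ are negative and distinct. Let $\tau$ be the isotropy representation on $\mathcal E_x$, and put
$$\Phi_v(g)=g^{-1}\big(\operatorname{sym}(v)(gx)\big)\in\mathcal E_x .$$
Let $\mathcal T$ be the set of $h'\exp tH$, where $t\le0$ and $h'$ lies in a small compact convex neighbourhood of $1$ in $A$.

*A differential inequality.* Let $i<l$ and $z\in V_{il}$. Put $X=z\square e_i$, $\bar X=z\square e_l$ and $\kappa=X-\bar X\in\mathfrak k$. Put $\theta=x_i/x_l$ if $x_l\neq0$, and $\theta=0$ otherwise. By (1), $X_0=X-\theta\bar X$ annihilates $x$. With $\theta(h)=\theta h_i/h_l$ we have
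$$(1-\theta(h))X+\theta(h)\kappa=(h_i/h_l)^{1/2}\operatorname{Ad}(h)X_0 .$$
Consequently
$$(1-\theta(h))\Phi_{Xv}(h)+\theta(h)\Phi_{\kappa v}(h)=(h_i/h_l)^{1/2}\,\tau(X_0)\Phi_v(h).$$

On $\mathcal T$ the ratio $h_i/h_l$ is bounded, and $\theta(h)$ stays away from $1$. Indeed, $\theta(h)\le0$ if $i\le r-j<l$, and otherwise $\theta(h)$ is close to $\theta\neq1$. Hence
$$|\Phi_{Xv}(h)|\le \mathrm{const}\cdot\big(|\Phi_{\kappa v}(h)|+|\Phi_v(h)|\big)\qquad(h\in\mathcal T). \tag{4}$$

Let $\pi_0$ be a finite-dimensional generating subspace stable under $K$ and $Z(\mathfrak g)$, and put $\pi_p=U_p(\mathfrak g)\pi_0$. These subspaces are $K$-stable. The space $\operatorname{gr}\pi/\mathfrak n\operatorname{gr}\pi$ is a finitely generated module over $S(\mathfrak g/(\mathfrak k+\mathfrak n))=S(\mathfrak a)$. It is killed by the restrictions of the invariants of positive degree in $S(\mathfrak g)$, so it is finite-dimensional (cf. [Ca.-Os.]). Thus there is $p_0$ such that
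$$\pi_{p+1}=\pi_p+\mathfrak n\pi_p\qquad(p\ge p_0).$$

Let $\Phi(g)$ be the linear map $v\mapsto\Phi_v(g)$ on $\pi_{p_0}$. Induction on $p$, using (4), gives
$$|\Phi_v(h)|\le C_v\|\Phi(h)\|\qquad(v\in\pi,\ h\in\mathcal T). \tag{5}$$
Applying this to $v\in\mathfrak a\pi_{p_0}$, we obtain $\|d\Phi\|\le C_0\|\Phi\|$ on $\mathcal T$.

Gronwall's lemma now has two consequences. First,
$$\|\Phi(1)\|\le e^{C_1|t|}\,\|\Phi(\exp tH)\|\qquad(t\le0). \tag{6}$$
Second, since $\Phi(k'h)=\Phi(h)\circ k'^{-1}$ for $k'\in K$, there is a neighbourhood of $(1,1)$ in $K_c\times A$, independent of $t\le0$, on which
$$\|\Phi(k'h'\exp tH)-\Phi(\exp tH)\|\le\tfrac12\|\Phi(\exp tH)\|. \tag{7}$$

*Conclusion.* Average $\Phi(k'h'\exp tH)$ against a smooth probability density supported in this neighbourhood, and call the result $\widetilde\Phi(t)$.

The set $S\cap\Sigma$ is a $G_c$-orbit. Since $\theta\ne1$ above, the map $(k',h')\mapsto k'h'x$ is a submersion into it near $(1,1)$. Also, the restriction of $\operatorname{sym}(v)$ to $S\cap\Sigma$ is the symbol of $v^\flat$, and $v^\flat_t$ is the translate of $v^\flat$ by $\exp(-tH)$. Therefore each component of $\widetilde\Phi(t)v$ is the value of $v^\flat_t$ on a test function independent of $t$.

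As $\pi\subset F^\infty$, we get $\widetilde\Phi(t)=O(e^{\nu t})$ for every $\nu$. By (7) the same holds for $\Phi(\exp tH)$. By (6), $\Phi(1)=0$. By (5), every section $\operatorname{sym}(v)$ vanishes at $x$. Applied to the elements of $U(\mathfrak g)v$, this shows that it vanishes to infinite order. It is analytic, so it is zero, a contradiction. ∎

**Theorem III.5.** *The module $F_j(I)/F_{j-1}(I)$ has a filtration of length $\binom rj\operatorname{codim}I$, each of whose quotients embeds in a module $\mathcal I(\mu)$. For $I=\mathfrak m_\lambda$ the parameters $\mu$ are the $\lambda_J$ with $|J|=j$. Moreover, for every $(\mathfrak g,K)$-module $\pi$ of finite length,*
$$\dim\operatorname{Hom}_{\mathfrak g,K}\big(\pi,F_j(I)/F_{j-1}(I)\big)\le\dim(\pi/\mathfrak u\pi)^{K_c}. \tag{8}$$

Consider ideals $I''\subset I'$ of $\mathbb D_c$ with $I'=I''+\mathbb CB$, where $\mathbb D_c$ acts on $I'/I''$ by $\chi_\mu$. The operator $B$ embeds the functions killed by $I''$, modulo those killed by $I'$, in the $\chi_\mu$-eigenspace on $\Omega^+\times\Omega^-$.

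We may order each block of $\mu$ by increasing real part. By Helgason's theorem the $K_c$-finite part of that eigenspace is then the principal series of $G_c$ induced from $h^{\mu-\rho}$. Inducing it from $Q$ to $G$ gives $\mathcal I(\mu)$.

A composition series of $\mathbb D_c/I_c$ therefore gives a filtration of the required kind on $\bigoplus_i\operatorname{Ind}_Q^G\mathcal C_i$. We pull it back by (3) and use Lemma III.4. For $I=\mathfrak m_\lambda$ the composition factors of $\mathbb D_c/I_c$ are the $\chi_{\lambda_J}$, $|J|=j$.

By (3) and Frobenius reciprocity, the left side of (8) is at most $\dim\operatorname{Hom}_{\mathfrak g_c,K_c}(\pi/\mathfrak u\pi,\mathcal C)$. A map into $\mathcal C$ is determined by evaluation at the base point, which is a $K_c$-invariant linear form. This proves (8). ∎

Summing over $j$, we obtain
$$[E(I):\delta]\le2^r\operatorname{codim}I\cdot\dim\delta^M. \tag{9}$$

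## IV. Construction of eigendistributions.

**Lemma IV.1.** *If the $\zeta_\varepsilon$ are holomorphic at $\lambda$, the $2^r$ maps $\mathcal P_{\varepsilon,\lambda}$ are linearly independent. If in addition $\mathcal I(\lambda)$ is irreducible, their sum $\mathcal I(\lambda)^{\oplus 2^r}\to E(\mathfrak m_\lambda)$ is injective.*

Suppose that $\sum c_\varepsilon\mathcal P_{\varepsilon,\lambda}=0$. Letting $f$ tend to the Dirac measure at the origin of $K/M$, we get $\sum c_\varepsilon\zeta_\varepsilon(\lambda)=0$. Restriction to $O_\varepsilon$ gives $c_\varepsilon=0$. The second assertion follows by Schur's lemma. ∎

Put $\mathcal A_\lambda=\bigcup_\ell E(\mathfrak m_\lambda^\ell)$. Then $\mathcal A$ is the direct sum of the $\mathcal A_\lambda$, for $\lambda\in\mathbb C^r/\mathfrak S_r$.

**Theorem IV.2.**

*(a) Equality holds in (9) for every $I$ and $\delta$.*

*(b) For every $\lambda^0\in\mathbb C^r$, the space $\mathcal A_{\lambda^0}$ is spanned by the distributions $\int_Kf(k)\,kT\,dk$. Here $f$ is a $K$-finite function on $K/M$, and $T$ is a Laurent coefficient at $\lambda^0$ of one of the $\zeta_\varepsilon$.*

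*(c) The $\mathbb D$-module $\mathcal A$ is injective. In particular, a system $D_iu=v_i$ with $D_i\in\mathbb D$ and $v_i\in\mathcal A$ has a solution in $\mathcal A$, provided that $\sum B_iv_i=0$ whenever $\sum B_iD_i=0$ in $\mathbb D$.*

Fix $\delta$ and put $p=2^r\dim\delta^M$, $\mathfrak m=\mathfrak m_{\lambda^0}$ and $U=\operatorname{Hom}_K(\delta,\mathcal A_{\lambda^0})$. The full dual $U^*$ is a complete module over the $\mathfrak m$-adic completion $\widehat{\mathbb D}$. The quotient $U^*/\mathfrak mU^*$ is dual to $\operatorname{Hom}_K(\delta,E(\mathfrak m))$. By (9) and Nakayama's lemma, $U^*$ is generated by $p$ elements $\xi_1,\dots,\xi_p$.

Compose the maps $q(\lambda)\mathcal P_{\varepsilon,\lambda}$ with a basis of $\operatorname{Hom}_K(\delta,C(K/M))$. This gives $p$ holomorphic families $T_1(\lambda),\dots,T_p(\lambda)$ near $\lambda^0$. They satisfy $DT_i(\lambda)=\gamma_D(\lambda)T_i(\lambda)$, so their Taylor coefficients $T_{i,\alpha}$ lie in $U$. By Lemma IV.1 the families are linearly independent for generic $\lambda$.

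Let $\mathcal O=\mathbb C[[\lambda-\lambda^0]]$. The map $\gamma$ embeds $\widehat{\mathbb D}$ in $\mathcal O$, and
$$\Psi:U^*\to\mathcal O^p,\qquad\Psi(\xi)=\Big(\sum_\alpha\xi(T_{i,\alpha})(\lambda-\lambda^0)^\alpha\Big)_{1\le i\le p}$$
is $\widehat{\mathbb D}$-linear. Evaluation on vectors of $\delta$ and test functions provides elements of $U^*$. By generic independence, we can choose $p$ of them whose images under $\Psi$ have nonzero determinant.

These images are $\mathcal O$-linear combinations of $\Psi(\xi_1),\dots,\Psi(\xi_p)$. So the latter are linearly independent over $\mathcal O$. It follows that $U^*$ is free with basis $\xi_1,\dots,\xi_p$, and that $\Psi$ is injective.

Freeness gives (a) when $I$ is $\mathfrak m$-primary, and the general case follows by primary decomposition. Injectivity of $\Psi$ says that the $T_{i,\alpha}$ span $U$, which is (b). Finally, $U$ is a sum of $p$ copies of the injective hull of $\mathbb D/\mathfrak m$. Direct sums of injective modules over a Noetherian ring are injective, and (c) follows. ∎

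We shall also need a familiar limiting argument (cf. [Os.-Se.]).

**Lemma IV.3.** *Let $\pi_s$ be a holomorphic family of $(\mathfrak g,K)$-module structures on a fixed $K$-module, for $s$ near $0$ in $\mathbb C$. Suppose there are $p$ meromorphic families of maps $\pi_s\to\mathcal D'(V)$, with poles of bounded order, which are generically linearly independent. Then $\dim\operatorname{Hom}_{\mathfrak g,K}(\pi_0,\mathcal D'(V))\ge p$.*

Clear the poles, and fix a $p\times p$ determinant of matrix coefficients which is not identically zero. If the values at $0$ are linearly dependent, replace one of the families by a linear combination vanishing at $0$, divided by $s$. This lowers the order of vanishing of the determinant, so the process stops. ∎

## V. The space $\mathcal A$ and the homogeneous distributions.

The following uncertainty principle splits the filtration $(F_j)$.

**Lemma V.1.** *For $0\le j<r$ we have $F_j\cap F'_{r-j-1}=0$.*

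We use two facts about the analytic wave front set of a tempered distribution $v$.

- If $\operatorname{supp}\hat v$ lies in a closed cone $\Gamma$, then $WF_A(v)\subset V\times\Gamma$ ([Hö.], Lemma 8.4.17).
- If a real $C^2$ function $\omega$ has a local minimum on $\operatorname{supp}v$ at $x_0$, and $d\omega(x_0)\ne0$, then $(x_0,\pm d\omega(x_0))\in WF_A(v)$ ([Hö.], Theorem 8.5.6).

Let $\pi$ be a nonzero finitely generated submodule of the intersection. Let $i\le j$ be minimal with $\pi\subset F_i$. By Lemma II.1, $\operatorname{supp}\pi$ contains an orbit $S_{i,k}$, hence also the orbit $S_{i,0}$ in its closure. So some $v\in\pi$ has $-c$ in its support, where $c$ is an idempotent of rank $i$.

Let $\omega(x)$ be the sum of the $r-i$ largest eigenvalues of $x$. This function is analytic near $-c$, because those eigenvalues are separated from the others there. It is nonnegative on $Z_i$ and vanishes at $-c$, where its gradient is $e-c$. Thus $(-c,c-e)\in WF_A(v)$, and so $c-e\in Z_{r-j-1}$. But $c-e$ has $r-i\ge r-j$ negative eigenvalues, a contradiction. ∎

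Put $\mathcal A^j=F_j\cap F'_{r-j}$ and $E^j(I)=\mathcal A^j\cap E(I)$.

**Theorem V.2.** *For every ideal $I\subset\mathbb D$ of finite codimension,*
$$E(I)=\bigoplus_{j=0}^rE^j(I),\qquad E^j(I)\simeq F_j(I)/F_{j-1}(I),\qquad[E^j(I):\delta]=\binom rj\operatorname{codim}I\cdot\dim\delta^M .$$
*For every $\lambda\in\mathbb C^r$, the module $E^j(\mathfrak m_\lambda)$ has a filtration whose successive quotients are the $\mathcal I(\lambda_J)$ with $|J|=j$, each subset $J$ occurring once.*

By Theorem IV.2(a), equality holds in (9). So all the embeddings in Theorem III.5 are isomorphisms. This proves the assertions on multiplicities and filtrations for $F_j(I)/F_{j-1}(I)$.

Put $p=\operatorname{codim}I\cdot\dim\delta^M$. We have just seen that $[F_j(I):\delta]=p\sum_{i\le j}\binom ri$. By the Fourier transform, the same formula holds for $F'_j\cap E(I)$. Now
$$\sum_{i\le j-1}\binom ri+\sum_{i\le r-j}\binom ri=2^r .$$
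Together with Lemma V.1, this gives $E(I)=F_{j-1}(I)\oplus(F'_{r-j}\cap E(I))$. Intersecting with $F_j$, we get $F_j(I)=F_{j-1}(I)\oplus E^j(I)$. ∎

For $V=\mathbb R$ the two summands are spanned by $x_+^\lambda/\Gamma(\lambda+1)$ and $(x+i0)^\lambda$.

**Corollary V.3.** *The space of all distributions on $V$ killed by $\mathfrak m_\lambda$ is the distribution globalization of $E(\mathfrak m_\lambda)$. Theorem V.2 holds for it, with the same support conditions and with distribution principal series as quotients.*

These distributions are homogeneous, hence tempered. They form the dual of a Hausdorff quotient of the Schwartz space. That quotient is a smooth Fréchet representation of moderate growth, and its $K$-finite part has finite length by Theorem V.2.

By the Casselman–Wallach theorem ([Wa.], Chapter 11), such a representation is determined by its $K$-finite part, and the globalization functor is exact. The support conditions define closed invariant subspaces whose $K$-finite parts are the $E^j(\mathfrak m_\lambda)$. The corollary follows. ∎

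We return to homogeneous distributions. For a $(\mathfrak g,K)$-module $\pi$ of finite length put
$$\mathcal H(\pi)=\operatorname{Hom}_{\mathfrak g,K}(\pi,\mathcal D'(V)),\qquad\mathcal H^j(\pi)=\operatorname{Hom}_{\mathfrak g,K}(\pi,\mathcal A^j).$$
By the Casselman–Wallach theorem, $\mathcal H(\pi)$ is the space of $G$-equivariant distributions with values in the smooth globalization of the contragredient of $\pi$. The degree of homogeneity is absorbed by twisting $\pi$ with a power of $\operatorname{Det}$. For finite-dimensional $\pi$ these are the spaces studied in [Bl.3]. We write $\mathfrak u_j$ and $K_j$ for the objects $\mathfrak u$ and $K_c$ of Section III.

**Theorem V.4.** *Let $\pi$ be a $(\mathfrak g,K)$-module of finite length. The coefficients of every element of $\mathcal H(\pi)$ are finite sums of $K$-averages of Laurent coefficients of the $\zeta_\varepsilon$. Moreover*
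$$\mathcal H(\pi)=\bigoplus_{j=0}^r\mathcal H^j(\pi),\qquad\dim\mathcal H^j(\pi)\le\dim(\pi/\mathfrak u_j\pi)^{K_j}.$$
*Suppose in addition that $\pi$ is irreducible.*

*(a) If $\mathcal H(\pi)\ne0$, then $\pi$ embeds in a spherical principal series.*

*(b) If $\pi$ is spherical, then $\dim\mathcal H^j(\pi)\le\binom rj$. Equality holds when $\pi=\mathcal I(\lambda)$, so that $\dim\mathcal H(\pi)=2^r$ in that case.*

*(c) If $\pi$ is finite-dimensional, then $\dim\mathcal H^j(\pi)$ equals $1$ for every $j$ when $\pi$ is spherical, and $0$ otherwise.*

The annihilator of $\pi$ in $Z(\mathfrak g)$ generates an ideal $I\subset\mathbb D$ of finite codimension. Every element of $\mathcal H(\pi)$ takes its values in $E(I)$. So the general assertions and (a) follow from Theorems III.5, IV.2 and V.2.

In (b), let $v_0$ be the spherical vector. We have $\pi=U(\mathfrak u)U(\mathfrak g_c)v_0$, so $(\pi/\mathfrak u\pi)^{K_c}$ is a cyclic module over the invariant operators of $G_c/K_c$. Since $U(\mathfrak g)^K$ acts on $v_0$ by a character, this module is killed by the image of a maximal ideal of the invariant operators of $G/K$. Its dimension is therefore at most $\binom rj$.

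If $\pi=\mathcal I(\lambda)$, restrict the maps $\mathcal P_{\varepsilon,\lambda'}$ to a generic line through $\lambda$. Lemmas IV.1 and IV.3 give $\dim\mathcal H(\pi)\ge2^r$, which forces equality for each $j$.

In (c), the module $\pi/\mathfrak u\pi$ is irreducible under $\mathfrak g_c$. A nonzero $K_c$-fixed vector in it is unique up to a scalar, and its image spans $\pi/\mathfrak n\pi$. If there is such a vector, $M$ acts trivially on $\pi/\mathfrak n\pi$, and $\pi$ is spherical by the Cartan–Helgason theorem. This gives the upper bounds.

Conversely, a spherical $\pi$ is a space of polynomials $p$ on $V$, twisted by a power of $\operatorname{Det}$ ([Bl.3], Proposition II.3). The $r+1$ maps
$$p\longmapsto p\,|\det|^s\,\mathbf 1_{S_{i,r-i}}\qquad(0\le i\le r)$$
are meromorphic in $s$ and generically independent. Lemma IV.3 gives $\dim\mathcal H(\pi)\ge r+1$. ∎

**Remark V.5.** Multiplication by $\det x$ and the operator $\det(\partial)$ preserve $\mathcal A$ and both support conditions. Each $\mathcal A^j$ is therefore a module over the algebra they generate, which is the algebra considered at the end of [Bl.3].

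**Remark V.6.** We have not computed the extension classes in the filtration of Theorem V.2. For an arbitrary irreducible $\pi$, Theorem V.4 thus gives an upper bound for $\dim\mathcal H^j(\pi)$, and we do not claim that it is always attained.
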